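\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\def\N{\mathcal N}
\def\W{\mathcal W}
\def\ind#1{\mathbf 1(#1)}

\title[Nilpotent loops with finitely based laws]{Nilpotent loops and Mal'cev algebras with finitely based laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the orders that force a nilpotent loop, or a nilpotent Mal'cev
algebra, to have a finite basis for its laws. Nilpotent Mal'cev algebras with a
Sylow tower, in particular those of squarefree order, are finitely based,
whatever their nilpotency class. So are those of order $p^aq$, and so are
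nilpotent loops of order $4qr$ for distinct odd primes $q$, $r$. Apart from
prime powers, no other order forces a finite basis.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{finitely based} if all of its laws follow from finitely
many of them. It is natural to ask how much of the finite basis theory of
groups survives in loops and, more generally, in \emph{Mal'cev algebras}, that
is, algebras with a term $d$ satisfying $d(x,y,y)=x=d(y,y,x)$. All algebras in
this paper have finitely many basic operations.

Nilpotent groups are finitely based by Lyndon \cite{Ly}, and finite groups by
Oates and Powell \cite{OP}. The second theorem fails for loops \cite{VL79}. The
first survives in part. By a theorem of Vaughan-Lee \cite{VL83}, extended by
Freese and McKenzie \cite[Theorem 14.16]{FM}, a finite nilpotent Mal'cev
algebra $A$ is finitely based provided that
\begin{equation}\label{eq:product}
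    A\cong A_1\times\cdots\times A_t,\quad
    \text{with every $|A_i|$ a prime power.}
\end{equation}

What happens without \eqref{eq:product}? The hypothesis is automatic for
nilpotent groups, but a nilpotent loop of order $6$ can violate it. Whether it
can be dropped is a question that goes back to \cite{VL83}, see
\cite[Question 1.1]{Ma}. Mayr \cite{Ma} found a finite basis for a nilpotent
loop of order $12$ that Vaughan-Lee had proposed as a test case. Kompatscher
and Mayr \cite{KM} then showed that nilpotent loops of order $pq$ are finitely
based. Both results concern nilpotency class two.

In this paper we remove \eqref{eq:product}, in every nilpotency class, for all
orders for which this can be done. Our first main result,
Theorem \ref{th:tower}, replaces \eqref{eq:product} with the much weaker
requirement that $A$ have a \emph{Sylow tower}, a chain of congruences whose
successive indices are powers of distinct primes. This covers all nilpotent
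Mal'cev algebras of squarefree order. The second, Theorem \ref{th:paq}, covers
the orders $p^aq$, where a Sylow tower need not exist.

A short construction in the last section shows that these results are sharp.
We obtain the following classification (Theorem \ref{th:orders}).
\emph{All nilpotent Mal'cev algebras of order $n$ are finitely based if and
only if $n$ is squarefree, or $n=p^a$, or $n=p^aq$ for primes $p$, $q$. For
nilpotent loops, precisely the orders $4qr$ with distinct odd primes $q$, $r$
have to be added.}

Our method has a parallel in the work of Nagy and Vojt\v{e}chovsk\'y \cite{NV} on
Moufang loops with commuting inner mappings. There, words with central values
are turned into multilinear maps, which are then controlled through subloops of
small rank. Two similar steps appear here without the Moufang law. For words with
central values of prime order $\ell$, multilinearity is still available along
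the $\ell$-part of the loop (Lemma \ref{lm:differences}). Along the part of
order prime to $\ell$ it fails, and we prove instead that subloops of bounded
rank suffice (Lemma \ref{lm:local}).

Spaces of functions closed under substitution, or clonoids, were applied to
central extensions in \cite{Ma,Ko,KM}, and the case of coprime modules is
studied in \cite{MW,FKR}. What we need is that such spaces, over nonabelian
algebras, are finitely \emph{presented}. The proof of Lemma
\ref{lm:noetherian} adapts the Gr\"obner method of Putman, Sam and Snowden
\cite{PS,SS}, with an ordering of words as in \cite{AMM}.

\section{Prerequisites}

\subsection{Notation}

The letters $p$, $q$, $r$, $\ell$ denote primes. In a loop, commutators and
associators are given by $[x,y]=(yx)\backslash(xy)$ and
$[x,y,z]=(x(yz))\backslash((xy)z)$.

An \emph{$\Omega$-loop} is a loop $(Q,\cdot,\backslash,/,1)$ with finitely many
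additional operations, which need not fix $1$. A \emph{word} is a term in all
the operations, and a \emph{loop word} is a term in the loop operations alone.
Every law can be written as $w=1$. An \emph{ideal} is the class of $1$ in a
congruence, and the other classes are its cosets. An ideal is \emph{verbal} if
it is generated by all values of a set of words.

\subsection{Central ideals}

For a basic operation $f$ and one of its places $j$, form the \emph{difference
word}
\[
    \partial(x;y)=f(y_1,\dots,y_t)\backslash f(y_1,\dots,y_jx,\dots,y_t),
\]
and put $\partial(x)=\partial(x;1,\dots,1)$. An ideal $Z$ of $Q$ is
\emph{central} if it lies in the center of the underlying loop and
$\partial(z;y)=\partial(z)$ for all $z\in Z$, all tuples $y$ and all
$\partial$. Each $\partial$ is then an endomorphism of the abelian group $Z$,
and every word $w$ satisfies
\begin{equation}\label{eq:linear}
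    w(a_1z_1,\dots,a_nz_n)=w(a_1,\dots,a_n)\cdot w'(z_1,\dots,z_n)
\end{equation}
for $a_i\in Q$, $z_i\in Z$, where $w':Z^n\to Z$ is a group homomorphism. For a
loop word, $w'$ is given by the exponent sums of the variables.

Call an $\Omega$-loop \emph{linear} if it is an abelian group and all its
operations are group homomorphisms. The operations $f'$ turn $Z$ into a linear
$\Omega$-loop $Z^\flat$, which satisfies the laws of $Q$ by \eqref{eq:linear}.

Let $\rho$ run over all composites of the unary words $\partial$, including the
empty one. The \emph{test words} $t(x;y)$ are the commutators and associators
with $\rho(x)$ in one place and new variables in the others, together with the
words $\partial(\rho(x))\backslash\partial(\rho(x);y)$. The number of their
variables is bounded. Since $t(1;y)=1$, an ideal containing $z$ contains every
$t(z;y)$.

A subgroup $Y$ of the center of the underlying loop is a central ideal as soon
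as $\partial(z;y)=\partial(z)\in Y$ holds for the generators $z$ of $Y$. Hence
$z$ lies in a central ideal if and only if all $t(z;y)$ are trivial, and in
that case the elements $\rho(z)$ generate a central ideal as a group. Products
of central ideals are central, so there is a largest one, $Z(Q)$.

We call $Q$ \emph{nilpotent} if it has a \emph{central series}
$Q=N_0\ge\cdots\ge N_c=1$ of ideals, with $N_{i-1}/N_i$ central in $Q/N_i$.
Test words then carry $N_{i-1}$ into $N_i$. It follows that a minimal ideal of
a finite nilpotent $\Omega$-loop is central, and therefore of prime exponent.

The next lemma is in the spirit of the definable principal subcongruences of
\cite{BW}.

\begin{lemma}\label{lm:witness}
For given $b$ and $c$ there is $\nu\ge2$ with the following property. If $Q$
has a central series of length $c$ and $|Q|>b$, then $Q$ has a subset of size
at most $\nu$ such that, in every subalgebra containing this subset, every
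ideal of index at most $b$ contains a nontrivial central ideal of $Q$.
\end{lemma}
\begin{proof}
Choose distinct $a_0,\dots,a_b\in Q$. For $i<j$ start with
$z=a_i\backslash a_j\ne1$, and as long as $z\notin Z(Q)$, replace $z$ with a
nontrivial value $t(z;y)$ of a test word. This stops after fewer than $c$
steps. Take the set of all $a_i$ and all entries of the tuples $y$ that were
used. An ideal of index at most $b$ contains some $a_i\backslash a_j$, hence
the resulting central element $z\ne1$, and hence every $\rho(z)$.
\end{proof}

\subsection{Mal'cev algebras as loops}

We use the following facts from \cite[Chapters 6 and 7]{FM}. A nilpotent
algebra $A$ in a congruence modular variety has a Mal'cev term $d$. For every
$a\in A$, the product $xy=d(x,a,y)$ is a loop multiplication with neutral
element $a$, and its divisions are given by fixed terms in $x$, $a$, $y$. The
resulting $\Omega$-loop $A_a$ has the same congruences as $A$, and central
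congruences of $A$ correspond to central ideals of $A_a$. For loops,
nilpotence in the sense of \cite{FM} is the usual central nilpotence.

Let $A$ be finite and put $\widehat A=\prod_{a\in A}A_a$. Once the loop
operations are replaced with their definitions, the laws of $\widehat A$ are
the laws of $A$ with one variable renamed $1$. Hence $A$ is finitely based if
and only if $\widehat A$ is.

We say that $A$ has \emph{type} $(n_1,\dots,n_t)$ if there are congruences
$0=\alpha_0\le\cdots\le\alpha_t=1$ such that every class of $\alpha_i$ consists
of $n_i$ classes of $\alpha_{i-1}$. The chain is a \emph{Sylow tower} if the
$n_i$ are powers of distinct primes. In a maximal chain every $n_i$ is a prime
power. Thus $A$ has a Sylow tower when $|A|$ is squarefree, and also when
\eqref{eq:product} holds.

\subsection{Finitely based nilpotent varieties}

The following lemma is essentially known, cf.\ \cite[Chapter 14]{FM}.

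\begin{lemma}\label{lm:variety}
Let $C$ be a finite $\Omega$-loop with a central series
$C=C_0>\cdots>C_h=1$. Let $R_i$ be the ring of endomorphisms of $C_{i-1}/C_i$
generated by $1$ and the maps $\partial$. Then $C$ lies in a finitely based,
locally finite variety $\W(C)$ in which every member $Q$ has a central series
$Q=N_0(Q)\ge\cdots\ge N_h(Q)=1$, defined by fixed sets of words, with
$N_{i-1}(Q)/N_i(Q)$ an $R_i$-module. Moreover, $N_i(C)\le C_i$.
\end{lemma}
\begin{proof}
Represent each $\alpha\in R_i$ by a unary word $\alpha(x)$ built from the
$\partial$ and the loop operations, with $1$ represented by $x$. Let
$U_0=\{x\}$. Let $U_i$ be a finite set of words whose vanishing says that, for
$u\in U_{i-1}$ and $\alpha$, $\beta\in R_i$, the element $\alpha(u)$ commutes
and associates with everything and
\[
    \alpha(u)\beta(u)=(\alpha+\beta)(u),\qquad
    \partial(\alpha(u);y)=(\partial\alpha)(u).
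\]
Let $N_i(Q)$ be the verbal ideal of $U_i$. Modulo $N_i(Q)$, the values of the
words $\alpha(u)$ generate a subgroup that is a central ideal and an
$R_i$-module. This subgroup must be $N_{i-1}(Q)/N_i(Q)$. By induction,
$N_i(C)\le C_i$. Define $\W(C)$ by $U_h$.

For local finiteness, let $Q$ be finitely generated, and let $Y$ be a central
ideal of finite index that is a module over a finite ring. Choose a transversal
$T$ to $Y$. There is a finite submodule $Y_0$ such that $TY_0$ contains the
generators of $Q$ and the values of the basic operations on $T$. By
\eqref{eq:linear}, $TY_0$ is a subalgebra, so $Q$ is finite. Now use induction
along the series.
\end{proof}

From here to the end of Section \ref{sc:paq}, $\N$ is a variety as in Lemma
\ref{lm:variety}, with central series of length $c$. All $\Omega$-loops are
finite members of $\N$, and $F_n$ is the free one on $x_1,\dots,x_n$. We fix an
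algebraically closed field $k$ of characteristic $\ell$, and write $k[S]$ for
the vector space with basis $S$.

\subsection{Modules}

A \emph{module} $M$ is a functor that assigns a finite-dimensional $k$-space
$M(n)$ to each $F_n$, and a linear map $\theta:M(n)\to M(n')$ to each
homomorphism $\theta:F_n\to F_{n'}$. The basic examples are
\[
    P_s(n)=k[F_n^s],\qquad I_B(n)=\{\text{functions } B^n\to k\}.
\]
Here $B^n$ is identified with $\Hom(F_n,B)$, and
$(\theta g)(\varphi)=g(\varphi\theta)$.

Homomorphisms $P_s\to M$ correspond to elements of $M(s)$, so $P_s$ is
projective. A module is finitely generated if it is a quotient of some $P_s^t$,
and \emph{finitely presented} if the kernel can be taken finitely generated.
As for modules over a ring, an epimorphism from a finitely generated module
onto a finitely presented one has finitely generated kernel, and finite
presentation passes to extensions and direct summands. It passes to tensor
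products because $P_s\otimes P_{s'}=P_{s+s'}$.

Let $G$ be an $\Omega$-loop. A \emph{$G$-family} in $M$ consists of subspaces
$U_\varphi\le M(n)$, one for each $n$ and each $\varphi:F_n\to G$, such that
$\theta U_{\varphi\theta}\le U_\varphi$ for all $\theta:F_j\to F_n$. Call $M$
\emph{strongly noetherian} if, for every $G$, the $G$-families satisfy the
ascending chain condition. Equivalently, for each $G$-family there is $j_0$
such that
\begin{equation}\label{eq:family}
    U_\varphi=\sum_{j\le j_0}\ \sum_{\theta:F_j\to F_n}\theta U_{\varphi\theta}
    \quad\text{for all $n$ and all $\varphi:F_n\to G$.}
\end{equation}
This property passes to submodules, quotients and extensions. Taking $G=1$, we
see that it makes every submodule finitely generated.

Call $M$ \emph{coherent} if its finitely generated submodules are finitely
presented, and \emph{tame} if they are strongly noetherian as well. Both
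properties pass to submodules and ascending unions. They pass to extensions,
too: if $M/M'$ is coherent and $X\le M$ is finitely generated, then $X\cap M'$
is finitely generated.

\begin{lemma}\label{lm:subvariety}
Let $\W$ be a finitely based subvariety of $\N$, with free algebras $A_n$. Then
the module $k[A_\bullet^s]$, $n\mapsto k[A_n^s]$, is finitely presented.
\end{lemma}
\begin{proof}
Let the finite set of words $V_0$ define $\W$. Let $V_{i+1}$ consist of the
words $t(v;y)$, where $v\in V_i$, $t$ is a test word and $y$ are new variables.
Let $V_i^*=\{\rho(v);\;v\in V_i\}$. These sets involve boundedly many
variables, so they are finite up to equivalence in $\N$. Let $L_i(n)$ be the
verbal ideal of $V_i$ in $F_n$. Then $A_n=F_n/L_0(n)$ and $L_c(n)=1$. Moreover,
$L_i(n)/L_{i+1}(n)$ is central, and it is generated as a group by the values of
$V_i^*$.

Working down this series, we can pass from any element of $F_n$ to any other in
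the same coset of $L_0(n)$ by successive right multiplications by values of
words $v\in V_0^*\cup\cdots\cup V_{c-1}^*$. So the kernel of
$P_s\to k[A_\bullet^s]$ is generated by the finitely many elements
$(x_1,\dots,x_jv(y),\dots,x_s)-(x_1,\dots,x_s)$.
\end{proof}

\begin{proposition}\label{pr:criterion}
Let $A$ be a finite nilpotent Mal'cev algebra and $\N=\W(\widehat A)$. Let
$\zeta$ be a minimal congruence of $A$ whose classes have size a power of
$\ell$. If $A/\zeta$ is finitely based and $I_{A_a}$ is coherent for every
$a\in A$, then $A$ is finitely based.
\end{proposition}
\begin{proof}
Let $Z_a$ be the ideal of $A_a$ that belongs to $\zeta$. It is central of
exponent $\ell$. The $\Omega$-loops $A_a/Z_a$ generate a finitely based variety
$\W$, for which we use the notation of the previous proof. Let $K(n)$ be the
abelian group $L_0(n)/L_1(n)$ modulo its $\ell$-th powers. Then
$K\otimes_{\mathbb F_\ell}k$ is a module, generated by the words of $V_0^*$.

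A word in $L_0(n)$ takes its values on $A_a$ in $Z_a$. Evaluation is therefore
an additive map
\[
    K(n)\to\bigoplus_{a\in A}\{\text{functions }A_a^n\to Z_a\},
\]
and it commutes with substitutions. After extension of scalars to $k$, the
target is a finite direct sum of modules $I_{A_a}$, so it is coherent. Hence
the kernel is finitely generated over $k$, and thus also over $\mathbb F_\ell$.
Let $V$ be a finite set of words that generate it.

The verbal ideal of $F_n$ defined by $V$, $V_1$ and the $\ell$-th powers of the
words of $V_0^*$ consists of exactly the laws of $\widehat A$. Together with a
finite basis of $\N$, these words form a finite basis of $\widehat A$.
\end{proof}

\section{Loops of order prime to the characteristic}

In this section $C$ is an $\Omega$-loop of order prime to $\ell$, and $E$ is a
linear $\Omega$-loop of exponent dividing $\ell$. Let $R$ be the ring of
endomorphisms of $E$ generated by $1$ and the maps $\partial$. The variety
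generated by $E$ is that of $R$-modules. It is finitely based, and its free
algebras are $E_n=R^n$.

\begin{lemma}\label{lm:noetherian}
The module $I_C\otimes k[E_\bullet^s]$ is strongly noetherian.
\end{lemma}
\begin{proof}
Let $C=C_0>\cdots>C_h=1$ be a central series, and let $Z_i^*$ be the group of
characters $Z_i=C_{i-1}/C_i\to k^\times$, written additively. For
$\kappa\in Z_i^*$ choose a function $\chi_\kappa:C/C_i\to k^\times$ with
$\chi_\kappa(az)=\chi_\kappa(a)\kappa(z)$ for all $z\in Z_i$. A function on
$(C/C_i)^n$ has \emph{weight} $\mu\in(Z_i^*)^n$ if translation by any
$z\in Z_i^n$ multiplies it by $\mu(z)$. As $\ell\nmid|C|$, the space of all
functions on $(C/C_i)^n$ is the direct sum of its weight spaces.

Put $\Sigma=Z_1^*\times\cdots\times Z_h^*\times R^s$. We view
$\lambda\in\Sigma^n$ as a matrix with $n$ columns and with rows
$\lambda_1,\dots,\lambda_{h+1}$. Note that $\lambda_{h+1}\in E_n^s$.

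\emph{Step 1: a basis.} Given $\lambda$, partition $\{1,\dots,n\}$ into
\emph{$i$-blocks}, two positions being in the same $i$-block if their columns
agree in rows $i,\dots,h+1$. Let $J_i$ be the set of least elements of the
$i$-blocks, so that $J_{h+1}\subseteq\cdots\subseteq J_1$. For $j\in J_1$ let
$B_j$ be the largest block, of any level, with least element $j$. For
$j\notin J_1$ let $B_j=\{j\}$. Let $y_j$ be the left-normed product of the
$x_l$, $l\in B_j$, in increasing order. Starting from $j=n$, we can express
every $x_j$ as a loop word in $y_j,\dots,y_n$. Since $F_n$ is finite,
$y_1,\dots,y_n$ generate it freely.

For $j\in J_i$, the set $B_j$ is a union of $i$-blocks and depends only on rows
$i,\dots,h+1$. The indicator vectors $1_{B_j}$, $j\in J_i$, form a
unitriangular matrix on the positions $J_i$. So for $i\le h$ there are unique
$\kappa_{ij}\in Z_i^*$ with $\lambda_i=\sum_{j\in J_i}\kappa_{ij}1_{B_j}$.
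Define
\[
    \varepsilon_i(\lambda)=\prod_{j\in J_i}\chi_{\kappa_{ij}}(y_j),\qquad
    e_\lambda=\varepsilon_1(\lambda)\cdots\varepsilon_h(\lambda)
    \otimes\lambda_{h+1}.
\]
The function $\varepsilon_i(\lambda)$ on $(C/C_i)^n$ has weight $\lambda_i$,
has no zeros, and depends only on rows $i,\dots,h+1$. Division by it identifies
the functions of weight $\lambda_i$ with all functions on $(C/C_{i-1})^n$. By
induction on $i$ we get:
\begin{enumerate}
\item[($*$)] if rows $i,\dots,h+1$ are fixed and the other rows vary, then
$\varepsilon_1(\lambda)\cdots\varepsilon_i(\lambda)$ runs through a basis of the
functions of weight $\lambda_i$ on $(C/C_i)^n$.
\end{enumerate}
In particular, the $e_\lambda$ form a basis of $I_C(n)\otimes k[E_n^s]$. Order
$\Sigma^n$ by comparing lexicographically the last row in which two matrices
differ. The \emph{leading index} of a nonzero vector is the largest $\lambda$
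occurring in it.

\emph{Step 2: a well-quasi-order.} Fix $G$. Encode a pair $(\lambda,\varphi)$,
where $\varphi:F_n\to G$, by the string whose $j$-th letter records the $j$-th
column of $\lambda$, the element $\varphi(y_j)$, and whether $j\in J_1$. Write
$(\lambda,\varphi)\preceq(\lambda',\varphi')$ if $\lambda$ and $\lambda'$ have
the same set of columns and the first string is a subsequence of the second.
By Higman's lemma \cite{Hi}, strings over a finite alphabet are
well-quasi-ordered by the subsequence relation. Hence $\preceq$ is a
well-quasi-order.

Let $(\lambda,\varphi)\preceq(\lambda',\varphi')$ by means of an increasing map
$\iota:\{1,\dots,n\}\to\{1,\dots,n'\}$. Since $J_1$ marks the first
occurrences of columns, $\iota(J_1)=J_1'$. Put $\sigma(\iota(j))=j$, and for
every other position $l$ let $\sigma(l)$ be the first position at which
$\lambda$ has the $l$-th column of $\lambda'$. Then $\lambda'=\lambda\sigma$
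and $\min\sigma^{-1}(j)=\iota(j)$. Consequently,
\[
    J_i'=\iota(J_i),\qquad B'_{\iota(j)}=\sigma^{-1}(B_j),\qquad
    \kappa'_{i,\iota(j)}=\kappa_{ij},
\]
and $\mu\mapsto\mu\sigma$ strictly preserves the lexicographic order of rows.

Define $\theta:F_n\to F_{n'}$ by $\theta(y_j)=y'_{\iota(j)}$. Then
$\varphi'\theta=\varphi$ and
$\theta\varepsilon_i(\lambda)=\varepsilon_i(\lambda')$. The vectors $1_{B_j}$
form a basis of $\mathbb Z^n$, so $\theta(x_j)$ is a loop word with exponent
vector $1_{\sigma^{-1}(j)}$. Thus $\theta$ acts on weights and on $E_n^s$ by
$\mu\mapsto\mu\sigma$. In particular, $\theta e_\lambda=e_{\lambda'}$.

Let $\mu<\lambda$, and let $i$ be the last row in which they differ. The
factors $\varepsilon_{i+1},\dots,\varepsilon_h$ are the same for $\mu$ and
$\lambda$. By ($*$), $\theta e_\mu$ is a combination of basis vectors whose
index agrees with $\lambda'$ in the rows after the $i$-th and has $i$-th row
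$\mu_i\sigma<\lambda_i'$. So $\theta$ takes vectors with leading index
$\lambda$ to vectors with leading index $\lambda'$.

\emph{Step 3.} Given a $G$-family, consider all pairs $(\lambda,\varphi)$ such
that $\lambda$ is a leading index in $U_\varphi$. Finitely many of them lie
below all the others. Let $j_0$ bound their lengths. By Step 2, the two sides
of \eqref{eq:family} have the same leading indices, so they are equal.
\end{proof}

Let $\W=\W(C)\cap\N$, with free algebras $A_n$ and central series of length
$h$. Its finite members have order prime to $\ell$. Fix $s$, and put $b=|C|$.

For $Q\in\W$, call $g:Q^s\to k$ \emph{small} if it is a sum of functions each
of which factors through $(Q/N)^s$ for some ideal $N$ of index at most $b$.
Pullbacks of small functions along homomorphisms are small. So are their
translates $\tau_zg:a\mapsto g(az)$, where $z\in Q^s$. Call $g$
\emph{$n$-locally small} if its pullback along every homomorphism $A_n\to Q$ is
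small.

\begin{lemma}\label{lm:local}
There is $n_1$ such that, for every $Q\in\W$, every $n_1$-locally small
function on $Q^s$ is small.
\end{lemma}
\begin{proof}
If $g$ is $(n+s)$-locally small then $\tau_zg$ is $n$-locally small, as we see
by sending $s$ additional free generators to the entries of $z$. If an
$n$-locally small function factors through a quotient of $Q$, then the induced
function is $n$-locally small, because homomorphisms from $A_n$ lift.

Say that a function $g\ne0$ is \emph{faithful} on an ideal $N$ if, for every
nontrivial central ideal $Y\le N$, there are $z\in Y^s$ and a scalar
$\alpha\ne1$ with $\tau_zg=\alpha g$. Write $N_i=N_i(Q)$. Every $g\ne0$ is
faithful on $N_h=1$.

Suppose that $g$ is faithful on $N_{i+1}$, and put $Y=Z(Q)\cap N_i$. Decompose
$g=\sum g_\lambda$ according to the characters $\lambda$ of $Y^s$. Each
$g_\lambda$ is a linear combination of translates of $g$ by elements of $Y^s$.
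Let $g_\lambda\ne0$, and let $K\le Y$ be the largest ideal with
$\lambda(K^s)=1$. Central translations commute, so $g_\lambda$ is faithful on
$N_{i+1}$. Hence $K\cap N_{i+1}=1$.

We claim that the function induced by $g_\lambda$ on $(Q/K)^s$ is faithful on
$N_i/K$. Let $Y'/K\le N_i/K$ be a nontrivial central ideal. Test words carry
$Y'$ into $K\cap N_{i+1}=1$, so $Y'\le Y$. By the maximality of $K$, the
character $\lambda$ is nontrivial on $(Y')^s$, which proves the claim.

Take $\nu$ from Lemma \ref{lm:witness}, and put $n_0=\nu+s$, $n_1=n_0+hs$.
After $h$ rounds, an $n_1$-locally small function is written as a sum of
functions pulled back from quotients of $Q$, on each of which the function is
$n_0$-locally small and faithful on the whole quotient. It remains to show that
if $g$ is $n_0$-locally small and faithful on $Q$, then $|Q|\le b$.

Suppose not. Choose $\theta:A_{n_0}\to Q$ whose image contains the subset from
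Lemma \ref{lm:witness} and the entries of a tuple where $g$ does not vanish.
Write $g\circ\theta=\sum_jg_j$, with $g_j$ factoring through an ideal $K_j$ of
index at most $b$. Then $\theta(K_j)$ contains a nontrivial central ideal of
$Q$. So there is $y_j\in K_j^s$ such that $\tau_{y_j}$ multiplies
$g\circ\theta$ by a scalar $\alpha_j\ne1$.

Every translation preserves the space of functions that factor through $K_j$,
and $\tau_{y_j}-1$ annihilates that space. Thus $\prod_j(\tau_{y_j}-1)$
annihilates every $g_j$. But it multiplies $g\circ\theta\ne0$ by
$\prod_j(\alpha_j-1)\ne0$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:coprime}
The module $I_{C\times E}$ is tame.
\end{proposition}
\begin{proof}
Consider a submodule generated by $t$ elements of $I_{C\times E}(s)$. Let
$S(n)\le k[A_n^s]$ be the annihilator of the small functions. Then $S$ is a
submodule. The annihilator of the submodule generated by $S(n_1)$ consists of
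the $n_1$-locally small functions, so $S(n_1)$ generates $S$ by Lemma
\ref{lm:local}. By Lemma \ref{lm:subvariety},
\[
    X=(k[A_\bullet^s]/S)\otimes k[E_\bullet^s]
\]
is finitely presented.

Let $C'$ run over the finitely many members of $\W$ of order at most $b$, and
$g$ over a basis of functions on $(C')^s$. The homomorphisms
$k[A_\bullet^s]\to I_{C'}$, $a\mapsto(\varphi\mapsto g(\varphi(a)))$, have
common kernel $S$. Hence $X$ is strongly noetherian by Lemma
\ref{lm:noetherian}.

The natural map $F_n\to A_n\times E_n$ is onto, since the two factors are
quotients of its image and have coprime orders. Thus $X$ is a quotient of
$P_s$, and every homomorphism $P_s\to I_{C\times E}$ factors through it. Our
submodule is therefore a quotient of $X^t$, so it is strongly noetherian and
finitely presented.
\end{proof}

\section{Nilpotent algebras with a Sylow tower}

The goal of this section is:

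\begin{theorem}\label{th:tower}
Every finite nilpotent Mal'cev algebra with a Sylow tower is finitely based. In
particular, nilpotent loops and nilpotent Mal'cev algebras of squarefree order
are finitely based.
\end{theorem}

We first linearize along an ideal of order a power of $\ell$.

\begin{lemma}\label{lm:differences}
Let $P$ be an ideal of $B$ of order a power of $\ell$. If $I_{(B/P)\times E}$
is coherent for every linear $E$ of exponent dividing $\ell$, then so is
$I_{B\times E}$ for every such $E$. The same holds with tame in place of
coherent.
\end{lemma}
\begin{proof}
By induction on $|P|$ we may assume that $P=Z$ is a minimal ideal. Replacing
$B$ with $B\times E$, we only have to treat $I_B$.

For $z\in Z^n$ let $\Delta_z=\tau_z-1$. Let $M_d(n)$ consist of the functions
on $B^n$ annihilated by all products of $d+1$ operators $\Delta_z$, and let
$M_{-1}=0$. By \eqref{eq:linear}, $M_d$ is a submodule of $I_B$. The
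augmentation ideal of the group algebra $k[Z^n]$ is nilpotent, so $I_B$ is the
union of the $M_d$.

For $g\in M_d(n)$, the function
\[
    (a,z_1,\dots,z_d)\mapsto(\Delta_{z_1}\cdots\Delta_{z_d}g)(a)
\]
is additive in each $z_i$ and depends on $a$ only modulo $Z^n$. By
\eqref{eq:linear} again, this defines a homomorphism
$M_d\to I_{(B/Z)\times(Z^\flat)^d}$, whose kernel is $M_{d-1}$. Both properties
pass to submodules, extensions and ascending unions.
\end{proof}

Together with Proposition \ref{pr:coprime}, this gives:

\begin{proposition}\label{pr:closed}
If $B$ has type $(\ell^a,b)$ with $\ell\nmid b$, then $I_B$ is tame.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:tower}]
Use induction on $|A|$. Let $\alpha_1\ne0$ be the first term of a Sylow tower,
with classes of size $\ell^e$, and let $\zeta\le\alpha_1$ be a minimal
congruence. Then $A/\zeta$ has a Sylow tower, so it is finitely based. Every
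$A_a$ has type $(\ell^e,b)$ with $\ell\nmid b$. Propositions \ref{pr:closed}
and \ref{pr:criterion} finish the proof.
\end{proof}

\begin{corollary}\label{cr:hereditary}
Let $A$ be a finite nilpotent Mal'cev algebra with a Sylow tower. Then every
subvariety of the variety generated by $A$ is finitely based.
\end{corollary}
\begin{proof}
By \cite{AM}, every subvariety of a variety generated by a finite Mal'cev
algebra is itself generated by a finite algebra. A Sylow tower refines to a
central series with factors of prime exponent, in which equal primes are
adjacent. For a fixed order of the primes, such series pass to finite direct
products, subalgebras and quotients. So Theorem \ref{th:tower} applies to every
finite member of the variety.
\end{proof}

\section{Nilpotent algebras of order $p^aq$}\label{sc:paq}

We now allow one factor of prime order $q\ne\ell$ to separate the factors of
characteristic $\ell$.

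\begin{proposition}\label{pr:onegap}
Let $B$ have type $(\ell^a,q,\ell^{a'},b)$, where $q\ne\ell$ and $b$ is prime
to $\ell q$. Then $I_B$ is coherent.
\end{proposition}

By Lemma \ref{lm:differences} we may assume that $a=0$. Then $B$ has an ideal
$Z$ of order $q$, necessarily central. The order of $B/Z$ is prime to $q$, and
$I_{B/Z}$ is tame by Proposition \ref{pr:closed}.

Form $\W=\W(B)\cap\N$ from a central series $B=B_0>\cdots>B_h=1$ with
$B_{h-1}=Z$. For $Q\in\W$ put $W(Q)=N_{h-1}(Q)$. As $R_h=\mathbb F_q$, this is a
central ideal of exponent dividing $q$, and all of its subgroups are ideals.
Let $A_n$ be the free algebras of $\W$, and put $W_n=W(A_n)$,
$\overline A_n=A_n/W_n$.

The $|B/B_i|$-th power of a right translation of $Q$ is trivial modulo
$N_i(Q)$. Indeed, a power that is trivial modulo $N_{i-1}(Q)$ acts on each
coset of $N_{i-1}(Q)/N_i(Q)$ as multiplication by a central element. Let
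$\omega(x)$ be a left-normed power of $x$ whose exponent is divisible by
$|B/Z|$ and congruent to $1$ modulo $q$. Then
\[
    \omega(x)\in W(Q),\qquad \omega(xw)=\omega(x)w,\qquad \omega(w)=w
\]
for $x\in Q$, $w\in W(Q)$. Since $\omega$ fixes $Z$ pointwise, $W(B)=Z$. The
map $x\mapsto(xW(Q),\omega(x))$ is a bijection $Q\to Q/W(Q)\times W(Q)$ that
commutes with homomorphisms. Therefore
\begin{equation}\label{eq:split}
    k[A_\bullet^s]\cong k[\overline A_\bullet^s]\otimes k[W_\bullet^s].
\end{equation}
Moreover, $\omega$ makes $k[W_\bullet^s]$ a direct summand of $k[A_\bullet^s]$,
so it is finitely presented.

Let $\mathcal G$ be the finite set of isomorphism types of all $G\in\W$ with
$|G|\le|B|$ and $|W(G)|\le q$. A homomorphism $\varphi:A_n\to G$ with
$G\in\mathcal G$ induces $\varphi_*:k[W_n^s]\to k[W(G)^s]$. Call the subgroups
$H=W_n\cap\ker\varphi$ \emph{admissible}, and call a character of $W_n^s$
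\emph{admissible} if it is trivial on $H^s$ for an admissible $H$.

Let $J(n)$ be the intersection of the kernels of all $\varphi_*$. Then $J$ is a
submodule, and $J(n)$ is the ideal of the semisimple commutative algebra
$k[W_n^s]$ whose zeros are the admissible characters.

\begin{lemma}\label{lm:J}
The module $J$ is finitely generated.
\end{lemma}
\begin{proof}
Take $\nu$ from Lemma \ref{lm:witness}, with the bound $|B|$. Let $J'(n)$ be
the ideal of $k[W_n^s]$ generated by all $\theta J(\nu)$, where
$\theta:A_\nu\to A_n$. Every element of $W_n$ is a value of $\omega$, so $J'$
is a submodule of $J$ generated by $J'(\nu+s)$. To prove $J'=J$, we show that a
character $\lambda\ne1$ of $W_n^s$ is admissible whenever all its pullbacks to
$W_\nu^s$ are.

Let $H$ be the largest subgroup of $W_n$ with $\lambda(H^s)=1$. For every
$\theta:A_\nu\to A_n$, the subgroup $W_\nu\cap\theta^{-1}(H)$ contains an
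admissible one, so it has index at most $q$. Any two elements of $W_n$ lie in
some $\theta(W_\nu)$, and hence $|W_n/H|=q$. Let $N$ be an ideal of $A_n$
maximal with respect to $N\cap W_n=H$, and put $G=A_n/N$. Then $|W(G)|=q$, and
every nontrivial ideal of $G$ contains $W(G)$. It suffices to show that
$|G|\le|B|$.

Suppose not. Choose $\theta:A_\nu\to A_n$ so that the image of the induced map
$\overline\theta:A_\nu\to G$ contains the subset from Lemma \ref{lm:witness}.
By hypothesis, $A_\nu$ has an ideal $K$ of index at most $|B|$ with
$\theta(K\cap W_\nu)\le H$. Now $\overline\theta(K)$ contains $W(G)$, so
$1\ne\overline\theta(y)\in W(G)$ for some $y\in K$. Then
$\omega(y)\in K\cap W_\nu$, and yet
$\overline\theta(\omega(y))=\overline\theta(y)\ne1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:onegap}]
Consider a submodule of $I_B$ generated by $t$ elements of $I_B(s)$. Let $T(n)$
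be the quotient of $k[\overline A_n^s]$ by the annihilator of all functions
pulled back from $(B/Z)^s$ along homomorphisms. Then $T$ is a finitely
generated submodule of a finite direct power of $I_{B/Z}$. So it is finitely
presented and strongly noetherian.

By Lemma \ref{lm:J}, $X=T^t\otimes(k[W_\bullet^s]/J)$ is finitely presented. By
\eqref{eq:split} and the corresponding decomposition of $B$, our submodule is
the image of a homomorphism $\pi:X\to I_B$. For $\varphi:A_n\to B$, the value
$\pi(\xi)(\varphi)$ is a linear function of $\varphi_*(\xi)$, where $\varphi_*$
acts on the second tensor factor. We must show that $\ker\pi$ is finitely
generated.

Let $X^+\le X$ be obtained by taking the augmentation ideal in the second
factor, and put $Y=X^+\cap\ker\pi$. As $X/X^+\cong T^t$ is strongly noetherian,
it suffices to show that $Y$ is finitely generated.

A nontrivial admissible character determines its admissible subgroup. Hence
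\[
    X^+(n)=\bigoplus_HX_H,
\]
where $H$ runs over the admissible subgroups of index $q$ in $W_n$, and $X_H$
is the tensor product of $T(n)^t$ with the augmentation ideal of
$k[(W_n/H)^s]$. A map $\varphi_*$ is injective on $X_H$ if
$H=W_n\cap\ker\varphi$, and it is zero on $X_H$ otherwise.

For $w\in W_n$ let
\[
    e_w=q^{-s}\sum_{0\le i_1,\dots,i_s<q}(w^{i_1},\dots,w^{i_s})\in k[W_n^s].
\]
Because $W_n/H$ has prime order, $e_w$ acts on $X_H$ as $1$ if $w\in H$, and as
$0$ otherwise. So, for $\xi\in X^+(n)$, the element $\varphi_*(e_w\xi)$ is
either $\varphi_*(\xi)$ or $0$. It follows that $e_wY(n)\le Y(n)$.

The projection $\mathrm{pr}_H:X^+(n)\to X_H$ is a linear combination of the
$e_w$. This is clear if $H=1$, since $e_1$ is the identity. If $|H|=q^d>1$, add
up the $e_w$ with one generator $w$ for each subgroup of order $q$ in $H$. The
sum acts as the integer $(q^d-1)/(q-1)$ on $X_H$, and as $(q^{d-1}-1)/(q-1)$ on
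every other summand. These integers differ by $q^{d-1}$, which is nonzero in
$k$. In particular, $Y(n)=\bigoplus_H(Y(n)\cap X_H)$.

For each $G\in\mathcal G$, the spaces $U_\varphi=\varphi_*(Y(n))$ form a
$G$-family in $T^t\otimes k[W(G)^s]$, which is a finite direct power of $T$.
Choose $j_0$ so that \eqref{eq:family} holds for all these families. Let
$\xi\in Y(n)\cap X_H$, and choose $\varphi$ with $H=W_n\cap\ker\varphi$. By
\eqref{eq:family},
\[
    \varphi_*(\xi)=\varphi_*\Bigl(\sum_i\theta_i\xi_i\Bigr)
\]
for some $\xi_i\in Y(j_i)$, $\theta_i:A_{j_i}\to A_n$, $j_i\le j_0$. Hence
$\xi=\mathrm{pr}_H(\sum_i\theta_i\xi_i)$, a linear combination of elements
$e_w\theta_i\xi_i$. Such an element is the image of
$e_{\omega(x_{j_i+1})}\xi_i\in Y(j_i+1)$ under the extension of $\theta_i$ that
sends $x_{j_i+1}$ to $w$. So $Y$ is generated by the spaces $Y(j)$ with
$j\le j_0+1$.
\end{proof}

\begin{theorem}\label{th:paq}
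Every nilpotent Mal'cev algebra of order $p^aq$ is finitely based. So is every
nilpotent loop of order $4qr$, where $q$, $r$ are distinct odd primes.
\end{theorem}
\begin{proof}
Let $|A|=p^aq$. We may assume $p\ne q$, and we use induction on $a$. Let
$\zeta$ be a minimal congruence, with classes of size a power of $\ell$. Then
$A/\zeta$ is finitely based, by induction or by Theorem \ref{th:tower}. If
$\ell=q$, then $A$ has type $(q,p^a)$ and Proposition \ref{pr:closed} applies.
If $\ell=p$, a maximal chain of congruences shows that $A$ has type
$(p^i,q,p^{a-i},1)$ for some $i$, and Proposition \ref{pr:onegap} applies. In
both cases $A$ is finitely based by Proposition \ref{pr:criterion}.

Now let $A$ be a nilpotent loop of order $4qr$. A maximal chain of normal
subloops has factors of prime order. Let $\ell$ be the order of its first term
$Z$. The loop $A/Z$ has order $2qr$, $4q$ or $4r$, so it is finitely based. If
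$\ell$ is odd, Proposition \ref{pr:closed} applies. If $\ell=2$ then, up to
interchanging $q$ and $r$, the chain has type
\[
    (2,2,q,r),\qquad(2,q,2,r)\qquad\text{or}\qquad(2,q,r,2).
\]
The first two are covered by Propositions \ref{pr:closed} and \ref{pr:onegap}.
In the third, the quotient of order $2r$ has a central subgroup of index $2$.
For $x$ outside this subgroup, $xx$ is central, so $(xx)x=x(xx)$. Commutators
and associators depend only on cosets of the center, so the quotient is an
abelian group. Hence $A$ has type $(2,q,2,r)$ as well. We conclude by
Proposition \ref{pr:criterion}.
\end{proof}

\section{The remaining orders}

It remains to show that Theorems \ref{th:tower} and \ref{th:paq} cover all
orders that force a finite basis. As in \cite[Section 6]{NV}, we use a loop
built in three layers. We write $\ind{\cdot}$ for the truth value, $0$ or $1$,
of a statement.

\begin{proposition}\label{pr:sharp}
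Let $p$ divide $m$, let $q$, $r$ be primes not dividing $m$, possibly equal,
and let $n$ be a multiple of $mpqr$. Then there is a nilpotent $\Omega$-loop of
order $n$ that is not finitely based. If $m\ge3$, it can be taken to be a loop.
\end{proposition}
\begin{proof}
Define a loop $Q_q$ on $\mathbb Z_m\times\mathbb Z_q\times\mathbb Z_p$ by
\[
    (a,b,c)(a',b',c')=(a+a',b+b',c+c')+\ind{a=a'=1}\cdot(0,1,\ind{b=b'}).
\]
If $m=2$, add the operation $\delta(a,b,c)=(0,-\ind{a=0},0)$. The three
coordinates give a central series. Multiplication by an element with first
coordinate $0$ is just addition. Define $Q_r$ likewise. Let $Q$ be the algebra
of pairs in $Q_q\times Q_r$ with equal first coordinates, modulo the central
ideal of all pairs $((0,0,c),(0,0,c))$. Then $|Q|=mpqr$.

A word $w$ is a law of $Q$ if and only if it takes the same value $(0,0,c)$ at
any two tuples, one in $Q_q$ and one in $Q_r$, with the same first coordinates.
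Equivalently, there is a function $h_w$ of the first coordinates alone such
that $w$ has the value $(0,0,h_w)$ in both $Q_q$ and $Q_r$.

Fix $N\ge1$. We construct a law $w_N$ in $x_0,\dots,x_N$. Let $a_i$ be the first
coordinate of $x_i$, and $a=(a_1,\dots,a_N)$. For $\lambda\in\mathbb Z_m^N$ and
$\mu\in\mathbb Z_m$, choose a loop word $u$ with exponent sums $(\mu,\lambda)$
modulo $m$. Put $d_{\lambda\mu}=[x_0,x_0\backslash1,u]$ if $m\ge3$, and
$d_{\lambda\mu}=\delta(u)$ if $m=2$. This word always has first coordinate $0$.
When $a_0=1$, its second coordinate is $-\ind{\lambda\cdot a+\mu=2}$.

Every character of $\mathbb Z_m^N$ is a linear combination of the functions
$\ind{\lambda\cdot a+\mu=2}$. So these span all functions on $\mathbb Z_m^N$
over $\mathbb F_q$ and over $\mathbb F_r$. By the Chinese remainder theorem,
some product $d$ of the words $d_{\lambda\mu}$ has second coordinate
$\ind{a=0}$ in both $Q_q$ and $Q_r$ whenever $a_0=1$. Directly from the
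multiplication formula,
\[
    [x_0,x_0,(0,b,c)]=(0,0,\ind{a_0=1}\ind{b\ne0}).
\]
Hence $w_N=[x_0,x_0,d]$ is a law of $Q$, with $h_{w_N}=\ind{a_0=1}\ind{a=0}$.

Let $V=\mathbb Z_m^{N+1}$. Take the subalgebra of $Q_q^V$ consisting of the
families whose first coordinate has the form $\xi\mapsto\xi\cdot v$ for some
$v\in V$. Let $A_N$ be its quotient by the central ideal of all families
$(0,0,c_\xi)_{\xi\in V}$ with $\sum c_\xi=0$. A law $w$ of $Q$ vanishes at
elements of $A_N$ with vectors $v_1,\dots,v_j$ precisely when
\begin{equation}\label{eq:sum}
    \sum_{\xi\in V}h_w(\xi\cdot v_1,\dots,\xi\cdot v_j)
\end{equation}
is zero in $\mathbb Z_p$. If $j\le N$, the kernel of
$\xi\mapsto(\xi\cdot v_1,\dots,\xi\cdot v_j)$ has order divisible by $m$, so
\eqref{eq:sum} is zero. For $w=w_N$ and the standard basis of $V$, it equals
$1$.

Thus $A_N$ satisfies every law of $Q$ in at most $N$ variables, but not $w_N$.
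Let $Q'=Q\times\mathbb Z_{n/mpqr}$, with $\delta=0$ on the second factor if
$m=2$. The associator $w_N$ is a law of $Q'$, and it does not follow from the
laws of $Q'$ in at most $N$ variables. As $N$ is arbitrary, $Q'$ is not
finitely based.
\end{proof}

For $m=p$ and $w=w_N$, the sum \eqref{eq:sum} is the $(p-1)$-st power of the
determinant of the vectors $v_i$. It plays the part of the alternating triple
product in the example of \cite{NV}, which also vanishes on subloops of small
rank.

\begin{theorem}\label{th:orders}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(i)] All nilpotent Mal'cev algebras of order $n$ are finitely based if
and only if $n$ is squarefree, or $n=p^a$, or $n=p^aq$.
\item[(ii)] All nilpotent loops of order $n$ are finitely based if and only if
$n$ is as in \textup{(i)}, or $n=4qr$ with distinct odd primes $q$, $r$.
\item[(iii)] Every nilpotent Mal'cev algebra of order $n$ generates a variety
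all of whose subvarieties are finitely based if and only if $n$ is squarefree
or a prime power.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are sufficient by Theorems \ref{th:tower}, \ref{th:paq} and
Corollary \ref{cr:hereditary}.

Suppose that $n$ is not as in (i), and let $p^2$ divide $n$. Then $p^2qr$
divides $n$ for some primes $q$, $r$ different from $p$, and Proposition
\ref{pr:sharp} applies with $m=p$. This proves (i), and it yields a loop if $p$
can be chosen odd. Otherwise $n=2^ab$, where $a\ge2$ and $b$ is odd and
squarefree with at least two prime divisors $q$, $r$. If $a\ge3$, take $p=2$,
$m=4$. If $a=2$ and $b\ne qr$, take $p=2$, $m=2b/qr$. This proves (ii).

If $n$ is neither squarefree nor a prime power, then $p^2q$ divides $n$ for
some $p\ne q$. Take $m=p$ and $r=q$ in the proof of Proposition
\ref{pr:sharp}. The algebra $Q_q\times\mathbb Z_{n/p^2q}$ has order $n$, and
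its variety contains $Q$, which is not finitely based.
\end{proof}

\begin{problem}
Is there an algorithm that decides whether a given finite nilpotent loop is
finitely based?
\end{problem}

\end{document}
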